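\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{assumption}{Assumption}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\one}{\mathbf 1}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}
\title[Functional linear regression with heavy tails]{Minimax rates for functional linear regression with heavy-tailed covariates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider functional linear regression in a reproducing kernel Hilbert space (RKHS) under a source condition of order $s$, where the kernel and covariance operators need not commute. The known optimal rates for unbounded covariates assume four moments. We find the minimax rate when the linear functionals of the covariate satisfy a small-ball condition and have only $q\in[2,4]$ moments. The result covers every $s>-1/2$ and a scale of norms running from the prediction error to the RKHS norm. The rate is the classical one with $s$ replaced by $\min\{s,(3q-4)/(8-2q)\}$, so heavy tails cause a saturation that no estimator can avoid. Spectral regularization attains this rate once curves of high leverage are discarded. Without that step, it saturates at exactly $q/(8-2q)$. We also improve the known $L^2$ estimation rates under four moments.
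\end{abstract}
\maketitle

\section{Introduction}

In the functional linear regression (FLR) model, a real response $Y$ depends on a random curve $X\in L^2(S)$ through
\begin{equation}\label{model}
Y=\ip{X}{\beta^*}+\epsilon .
\end{equation}
Here $S$ is a compact subset of a Euclidean space and $\beta^*\in L^2(S)$ is the unknown slope. We assume $\E\|X\|^2<\infty$, $\E[\epsilon\mid X]=0$ and $\E[\epsilon^2\mid X]\le\sigma^2$, and we observe independent copies $(X_i,Y_i)_{i\le n}$.

The kernel approach of Yuan and Cai \cite{YC} looks for an estimate in an RKHS $\mathcal H$. It is governed by $\Lambda=T^{1/2}CT^{1/2}$, where $T$ is the integral operator of the kernel and $C=\E[X\otimes X]$. If the eigenvalues of $\Lambda$ decay like $j^{-b}$ and $\beta^*$ lies in the range of $T^{1/2}\Lambda^s$, the benchmark for the squared prediction error is $n^{-b(2s+1)/(1+b+2bs)}$. We call this the \emph{classical rate}.

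For Tikhonov regularization, the classical rate was proved by Cai and Yuan \cite{CY} for $s=0$ and by Zhang et al.\ \cite{ZZLL} for $s\le1/2$. Estimation errors were studied further in \cite{BMS}. Liu and Shi \cite{LS} treated misspecified slopes ($s<0$), as did Yan and Yao \cite{YY} for discretely observed curves. The work closest to ours is that of Gupta, Sivananthan and Sriperumbudur \cite{GSS}. They analyse general spectral regularization and obtain the classical rate for every $s>0$ allowed by the qualification of the method. They also cover misspecified slopes when $T$ and $C$ commute.

These results rely on the kurtosis condition
\begin{equation}\label{kurt}
\E\ip{X}{f}^4\le \mathrm{const}\cdot\big(\E\ip{X}{f}^2\big)^2\qquad\text{for all }f\in L^2(S),
\end{equation}
or on related conditions involving at least four moments. The usual alternatives are bounded covariates \cite{TN,LRRC} and sub-Gaussian covariates \cite{LLS}. Heavy-tailed \emph{noise} is known to be harmless for ridge regression \cite{MMMG}. Also, the smallest eigenvalue of a sample covariance matrix can be controlled without higher moments \cite{KM}. One might therefore expect that \eqref{kurt} can be weakened to a moment of any order $q>2$ at no cost. We show that this is true for $s\le1/2$ and false in general, and we determine the cost exactly.

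\subsection{Contributions}
For $q\in[2,4]$ put
\begin{equation}\label{thresholds}
s_q=\frac{3q-4}{8-2q},\qquad \bar s_q=\frac{q}{8-2q},
\end{equation}
with $s_4=\bar s_4=\infty$. Thus $s_2=\bar s_2=1/2$, and $\bar s_q<s_q$ for $2<q<4$.

\emph{(i)} Under a small-ball condition and $q$ moments, the minimax rate is the classical one with $s$ replaced by $s\wedge s_q$ (Theorems \ref{thm:trim} and \ref{thm:low}). Equivalently, the classical rate is attainable if and only if
\[
q\ge\frac{4(2s+1)}{2s+3}.
\]
So no fixed smoothness needs four moments, but no smaller number of moments serves all $s$. This holds for all $s>-1/2$, for prediction and for RKHS estimation, and without commutativity. The upper bounds hold in expectation.

\emph{(ii)} The optimal estimator is that of \cite{GSS}, applied after curves of high leverage have been removed. For prediction it can be tuned without knowing $s$, $b$ or $q$ (Theorem \ref{thm:adapt}).

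\emph{(iii)} We find the exact worst-case risk of the unmodified estimator. It saturates at $\bar s_q$ (Theorems \ref{thm:plain} and \ref{thm:lowplain}). With three moments, for example, it is optimal up to $s=3/2$, while trimming reaches $s=5/2$.

\emph{(iv)} Under \eqref{kurt} itself we improve the $L^2$ estimation error. In the commutative setting we obtain the exact saturation index (Corollary \ref{cor:comm}). In the non-commutative setting we replace the squared rate $n^{-2bs/(1+b+2bs)}$ of \cite{BMS,GSS} by the optimal $n^{-2s/(2s+1)}$ (Theorems \ref{thm:L2} and \ref{thm:lowL2}).

\begin{table}[ht]
\centering\small
\begin{tabular}{|l|c|c|}
\hline
Result (regularization)&Moments&Range of $s$\\ \hline
\cite{CY} (Tikhonov)&$q=4$&$s=0$\\
\cite{ZZLL} (Tikhonov)&$q=4$&$0\le s\le 1/2$\\
\cite[Theorem 2]{LS} (Tikhonov)&$q=4$&$1/(2b)-1/2<s\le0$\\
\cite{GSS} (general)&$q=4$&$0<s\le\nu-1/2$\\ \hline
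Theorem \ref{thm:plain} (general)&$2\le q\le4$&$-1/2<s\le(\nu-1/2)\wedge\bar s_q$\\
Theorem \ref{thm:trim} (general, trimmed)&$2\le q\le4$&$-1/2<s\le(\nu-1/2)\wedge s_q$\\
Theorem \ref{thm:low} (any estimator)&$2\le q<4$&impossible for $s>s_q$\\ \hline
\end{tabular}
\medskip
\caption{Where the classical prediction rate is attained without commutativity. Here $\nu$ is the qualification.}
\end{table}

\subsection{Organization}
Section \ref{sec:prelim} defines the norms and the estimators. Upper bounds are stated in Section \ref{sec:main} and lower bounds in Section \ref{sec:lower}. Section \ref{sec:comp} relates them to earlier work. The proofs are in Section \ref{sec:proofs} and use three lemmas from Appendix \ref{app}.

\subsection{Notations}
Unmarked norms and inner products are those of $L^2(S)$, and an unmarked norm of an operator is its operator norm. We write $\preceq$ for the order on self-adjoint operators. We put $\Lambda_\lambda=\Lambda+\lambda I$, and likewise for the empirical versions of $\Lambda$. Constants hidden in $\lesssim$ and $\asymp$ may depend on the fixed parameters of the assumptions and of the regularization family. They do not depend on $n$, on $\lambda$, or on the law within the class considered. The same applies to the meaning of ``large $n$'', which is understood in all theorems.

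\section{Preliminaries}\label{sec:prelim}

Let $\mathcal H$ have a bounded measurable kernel, so that $T$ is of trace class. We take $T$ and $C$ to be injective. Then $T^{1/2}$ maps $L^2(S)$ isometrically onto $\mathcal H$. (For $s\ge0$ the upper bounds do not need injectivity, since their proofs take place in $(\ker\Lambda)^\perp$.)

Put $Z=T^{1/2}X$, so that $\Lambda=\E[Z\otimes Z]$. Let $(\tau_j,e_j)$ be the eigenpairs of $\Lambda$ in decreasing order. Since $T^{1/2}$ has dense range, each $\beta\in L^2(S)$ has a unique expansion $\ip X\beta=\sum_j\theta_j(\beta)\ip Z{e_j}$ in $L^2(\PP)$. Define
\[
\|\beta\|_u^2=\sum_j\tau_j^{-2u}\theta_j(\beta)^2\in[0,\infty],\qquad u\ge-\tfrac12 .
\]
If $\beta=T^{1/2}\theta$, then $\|\beta\|_u=\|\Lambda^{-u}\theta\|$. The endpoints of interest are
\[
\|\beta\|_{-1/2}=\|C^{1/2}\beta\|\quad\text{(prediction)},\qquad \|\beta\|_0=\|\beta\|_{\mathcal H}.
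\]

A \emph{regularization family of qualification $\nu>0$} consists of Borel functions $g_\lambda$ on $[0,\infty)$ such that, with $\psi_\lambda(x)=1-xg_\lambda(x)$ and some constant $A$,
\begin{equation}\label{filter}
|g_\lambda(x)|\le\frac{A}{x+\lambda},\qquad |\psi_\lambda(x)|\le A\Big(\frac{\lambda}{x+\lambda}\Big)^{\nu}.
\end{equation}
Up to constants these are the conditions of \cite{GSS}. A family defined only on a bounded interval, such as Landweber iteration, is extended by $1/x$. Tikhonov regularization has $\nu=1$, and spectral cut-off satisfies \eqref{filter} for every $\nu$. By \cite[Lemma A.1]{GSS}, the estimator studied there is
\begin{equation}\label{plain}
\hat\beta_\lambda=T^{1/2}g_\lambda(\hat\Lambda)\,\frac1n\sum_{i=1}^nY_iZ_i,\qquad \hat\Lambda=\frac1n\sum_{i=1}^nZ_i\otimes Z_i .
\end{equation}

The \emph{trimmed} estimator uses $n$ further independent curves $X_i'$, without their responses. In practice one splits the sample in two, which changes only constants. With $Z_i'=T^{1/2}X_i'$ and a level $\ell\in(0,\infty]$, put
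\begin{equation}\label{pilot}
B=\lambda I+\frac1n\sum_{i=1}^n\one\{\|Z_i'\|^2\le\log n\}\,Z_i'\otimes Z_i',\qquad w(z)=\one\{\ip z{B^{-1}z}\le\ell\}.
\end{equation}
Then $\hat\beta_{\lambda,\ell}$ is \eqref{plain} with each $Z_i$ replaced by $w(Z_i)Z_i$. In particular $\hat\beta_{\lambda,\infty}=\hat\beta_\lambda$.

\section{Main Results}\label{sec:main}

\begin{assumption}\label{as:source}
$\|\beta^*\|_s\le R$, where $s>-1/2$.
\end{assumption}

\begin{assumption}\label{as:eig}
$\tau_j\le Dj^{-b}$ for all $j$, where $b>1$.
\end{assumption}

\begin{assumption}\label{as:mom}
For some $q\in[2,4]$ and $L\ge1$, and all $f\in L^2(S)$,
\[
\PP\big\{|\ip Xf|\ge\|C^{1/2}f\|/L\big\}\ge1/L,\qquad \big(\E|\ip Xf|^q\big)^{1/q}\le L\|C^{1/2}f\|.
\]
\end{assumption}

For $s\ge0$, Assumption \ref{as:source} says that $\beta^*=T^{1/2}\Lambda^sh$ with $\|h\|\le R$. For $s<0$ it allows $\beta^*\notin\mathcal H$, and it is the condition of \cite{LS}.

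The first inequality in Assumption \ref{as:mom} is the small-ball condition. For $q=2$ it is the only requirement. For $q>2$ it follows from the second inequality, with a larger $L$, by the Paley--Zygmund inequality. So the case $q=4$ is exactly \eqref{kurt}.

Let $\mathcal P_{q,s}$ be the class of laws of $(X,Y)$ that satisfy \eqref{model} and Assumptions \ref{as:source}--\ref{as:mom} with fixed constants $R,D,L,\sigma>0$. Fix $u\in[-1/2,\,s\wedge0]$ and write
\[
\lambda_n(r)=n^{-\frac{b}{1+b+2br}},\qquad \rho_n(r)=n^{-\frac{2b(r-u)}{1+b+2br}} .
\]
The classical rate in the norm $\|\cdot\|_u$ is $\rho_n(s)$, and $\rho_n(r)$ decreases in $r$.

\subsection{Estimation and prediction errors}

\begin{theorem}[Trimmed estimator]\label{thm:trim}
Let $r=\min\{s,\nu+u,s_q\}$ and $\lambda\asymp\lambda_n(r)$. Take $\ell=\infty$ if $r\le1/2$, and $\ell\asymp n\lambda^{r-1/2}$ otherwise. Then
\[
\sup_{\mathcal P_{q,s}}\E\|\hat\beta_{\lambda,\ell}-\beta^*\|_u^2\lesssim\rho_n(r).
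\]
\end{theorem}

\begin{theorem}[Untrimmed estimator]\label{thm:plain}
Let $r=\min\{s,\nu+u,\bar s_q\}$ and $\lambda\asymp\lambda_n(r)$. Then
\[
\sup_{\mathcal P_{q,s}}\E\|\hat\beta_{\lambda}-\beta^*\|_u^2\lesssim\rho_n(r).
\]
\end{theorem}

\begin{remark}
The thresholds arise as follows. Let $d=\lambda^{-1/b}$. The prediction error contains the usual terms $\lambda^{2s+1}$ and $d/n$. For $s>1/2$ it also contains $\lambda^2\Delta^2$, where $\Delta$ is the whitened error in estimating $\Lambda v$ for a fixed vector $v$. With four moments $\Delta^2\lesssim d/n$, and this term is negligible. With $q<4$ moments, our bound on $\Delta^2$ is $(d/n)^{q/2-1}$ for the sample covariance and $(d/n)^{2-4/q}$ after trimming.
\end{remark}

The tuning parameters can be chosen from the data. Let $\mathcal G=\{2^j:0\le j\le\log^2n\}$, and use a family that satisfies \eqref{filter} for every $\nu$. Among the $\hat\beta_{\lambda,\ell}$ with $1/\lambda\in\mathcal G$ and $\ell\in\mathcal G\cup\{\infty\}$, let $\check\beta$ minimize the residual sum of squares on a third independent sample of size $n$.

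\begin{theorem}[Adaptation]\label{thm:adapt}
For all $b>1$, $q\in[2,4]$ and $s>-1/2$, with $r=s\wedge s_q$,
\[
\sup_{\mathcal P_{q,s}}\E\|C^{1/2}(\check\beta-\beta^*)\|^2\lesssim n^{-\frac{b(2r+1)}{1+b+2br}}.
\]
\end{theorem}

\subsection{Estimation error in $L^2$}

\begin{corollary}[Commutative]\label{cor:comm}
Suppose $T\phi_j=\mu_j\phi_j$ and $C\phi_j=\xi_j\phi_j$ for an orthonormal basis $(\phi_j)$, with $\mu_j\asymp j^{-t}$, $\xi_j\asymp j^{-c}$ and $t,c>1$. Let $\beta^*=T^\alpha h$ with $\alpha>0$ and $\|h\|\le R$.

(a) Under \eqref{kurt}, with $\alpha'=\alpha\wedge\nu(1+c/t)$ and $\lambda=n^{-(t+c)/(1+c+2t\alpha')}$,
\[
\E\|\hat\beta_\lambda-\beta^*\|^2\lesssim n^{-\frac{2t\alpha'}{1+c+2t\alpha'}}.
\]

(b) Under the small-ball condition alone, let $\hat\beta$ be the Tikhonov estimator \eqref{plain} with $T^{2\alpha}$ in place of $T$ and $\lambda=n^{-(c+2t\alpha)/(1+c+2t\alpha)}$. Then
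\[
\E\|\hat\beta-\beta^*\|^2\lesssim n^{-\frac{2t\alpha}{1+c+2t\alpha}},\qquad \E\|C^{1/2}(\hat\beta-\beta^*)\|^2\lesssim n^{-\frac{c+2t\alpha}{1+c+2t\alpha}}.
\]
\end{corollary}

Part (b) shows that the barrier at $s_q$ disappears when the kernel reveals the eigenbasis of $C$.

\begin{theorem}[Non-commutative]\label{thm:L2}
Let $0<s\le\nu$, and suppose that $q=4$ or $s\le1/2$. For $\lambda=n^{-1/(2s+1)}$,
\[
\sup_{\mathcal P_{q,s}}\E\|\hat\beta_\lambda-\beta^*\|^2\lesssim n^{-\frac{2s}{2s+1}}.
\]
\end{theorem}

We do not determine the non-commutative $L^2$ rate when both $q<4$ and $s>1/2$.

\section{Lower Bounds}\label{sec:lower}

In this section $T$ is fixed and known, and $L\ge10$. So that the class is not degenerate, we assume that there is an injective covariance operator $C_0$ for which the eigenvalues of $\Lambda_0=T^{1/2}C_0T^{1/2}$ satisfy
\[
j^{-b}\lesssim\tau_j(\Lambda_0)\le\tfrac D2j^{-b}.
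\]
Such a $C_0$ exists, for example, if $T$ has eigenvalues of order $j^{-t}$ and $b>t+1$.

\begin{theorem}[All estimators]\label{thm:low}
For every $\varepsilon>0$ there is $c_\varepsilon>0$ such that, for large $n$,
\[
\inf_{\hat\beta}\sup_{\mathcal P_{q,s}}\PP\big\{\|\hat\beta-\beta^*\|_u^2\ge c_\varepsilon\,\rho_n(s\wedge s_q)\big\}\ge1-\varepsilon .
\]
The supremum may be restricted to laws with Gaussian noise and $\frac12C_0\preceq C\preceq\frac32C_0$.
\end{theorem}

Together with Theorem \ref{thm:trim}, this shows that the minimax rate is $\rho_n(s\wedge s_q)$, both in probability and in expectation. For $s>s_q$ the slopes used in the proof correspond to single eigenfunctions of $\Lambda$, so they are infinitely smooth. They are hard to estimate because rare curves determine which function is the eigenfunction.

\begin{theorem}[Untrimmed estimator]\label{thm:lowplain}
For every family satisfying \eqref{filter},
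\[
\inf_{\lambda>0}\sup_{\mathcal P_{q,s}}\E\|\hat\beta_\lambda-\beta^*\|_u^2\gtrsim\rho_n(s\wedge\bar s_q),
\]
where the infimum is over deterministic $\lambda$. Suppose also that $|\psi_\lambda(x)|\gtrsim(\lambda/(x+\lambda))^\nu$, as for Tikhonov regularization and its iterates. Then the right side may be replaced by $\rho_n(\min\{s,\nu+u,\bar s_q\})$. In both statements, laws with $C=C_0$ suffice.
\end{theorem}

\begin{theorem}[$L^2$ error]\label{thm:lowL2}
For $s>0$, we have $\inf_{\hat\beta}\sup_{\mathcal P_{4,s}}\E\|\hat\beta-\beta^*\|^2\gtrsim n^{-2s/(2s+1)}$.
\end{theorem}

\begin{remark}
The small-ball condition cannot simply be dropped when $q=2$. Let $X$ vanish with probability $1-n^{-2}$, and otherwise be $n$ times a Gaussian curve with covariance $C_0$. Then $C=C_0$, but with probability at least $1-1/n$ all observed curves vanish. No estimator is then uniformly consistent.
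\end{remark}

\section{Comparison to Earlier Results}\label{sec:comp}

Theorem \ref{thm:plain} with $q=4$ contains Theorems 3.1, 3.3 and 3.6 of \cite{GSS}; we use the numbering of the arXiv version. It gives those bounds in expectation, extends the non-commutative prediction bound to all $s>-1/2$, and removes the restriction $\nu\ge1/2$. Corollary \ref{cor:comm}(a) raises the saturation index of \cite[Theorem 3.1(a)]{GSS} from $\nu+\frac ct(\nu-\frac12)$ to $\nu+\frac ct\nu$. By Theorem \ref{thm:lowplain}, it cannot be raised further.

For commutative prediction, our theorems give the saturation index $\nu+\frac ct(\nu-\frac12)$. The larger index $\nu+\frac12+\frac ct\nu$ stated in \cite[Theorem 3.4]{GSS} cannot hold in general. For Tikhonov regularization it would give a squared error of order $\lambda^3$. But the fixed law in Step 2 of Section \ref{sec:pflowplain} gives an error $\gtrsim\lambda^2$ with probability at least $1/4$, by symmetry of the noise.

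The proofs of Theorems \ref{thm:trim} and \ref{thm:plain} use only that $T$ is bounded, positive and injective. Taking $T=I$ gives the same results in the learning theory setting of \cite{LRRC}. Boundedness of $X$, which is assumed there, neither implies nor follows from Assumption \ref{as:mom}. Saturation due to a finite qualification was proved for kernel regression in \cite{LZL,LGSL}. The saturation at $s_q$ is different, since it affects every estimator.

Several of our tools come from earlier work. Lemma \ref{lem:small} is the small-ball method of Koltchinskii and Mendelson \cite{KM}. Comparing with a spectrally truncated target follows \cite{LRRC}, and a telescoping resolvent identity is used in \cite{GSS}. A term analogous to $\lambda\Delta$ appears in the sub-Gaussian bounds of \cite{LLS}. Truncation in a whitened norm was used for covariance estimation by Ostrovskii and Rudi \cite{OR}. Hiding a perturbation in a rare, large mixture component is standard in heavy-tailed estimation; see \cite{CTBJ} for means and \cite{ZZZW} for covariances. To our knowledge, the effect of such perturbations on rates under a source condition had not been identified.

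\section{Proofs}\label{sec:proofs}

We repeatedly use that $x\mapsto x^p$ is operator monotone and operator concave for $0\le p\le1$ \cite{Bh}. Throughout, $a=-u\in[0,1/2]$ and $d=\lambda^{-1/b}$. For $\lambda\le1$, Assumption \ref{as:eig} gives
\[
\mathcal N(\lambda):=\tr(\Lambda\Lambda_\lambda^{-1})\le\sum_j\min\{1,Dj^{-b}/\lambda\}\lesssim d .
\]

\subsection{A risk bound for weighted estimators}
Let $w:L^2(S)\to\{0,1\}$ be a fixed measurable function and $w_i=w(Z_i)$. Put
\[
\tilde\Lambda=\frac1n\sum_iw_iZ_i\otimes Z_i,\qquad\tilde\theta=g_\lambda(\tilde\Lambda)\frac1n\sum_iw_iY_iZ_i,\qquad\tilde\beta=T^{1/2}\tilde\theta .
\]
With $K=16L^3$, define $\Omega=\{\Lambda_\lambda\preceq K\tilde\Lambda_\lambda\}$ and
\[
\Delta^2=\sup_{\|\Lambda^{1/2}v\|\le1}\E\big[\one_\Omega\|\tilde\Lambda_\lambda^{-1/2}(\tilde\Lambda-\Lambda)v\|^2\big].
\]
The supremum is over deterministic $v$ and lies outside the expectation.

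The map $J:\mathbb R^n\to L^2(S)$, $Jy=n^{-1/2}\sum_iw_iy_iZ_i$, satisfies $JJ^*=\tilde\Lambda$. Hence $\|\tilde\Lambda_\lambda^{-1/2}J\|\le1$, that is,
\begin{equation}\label{self}
\Big\|\tilde\Lambda_\lambda^{-1/2}\frac1n\sum_iw_iy_iZ_i\Big\|^2\le\frac1n\sum_iy_i^2\qquad(y\in\mathbb R^n).
\end{equation}
In particular $\|\tilde\theta\|^2\le A^2(n\lambda)^{-1}\sum_iY_i^2$. Since $\|\beta^*\|_u\lesssim1$, we have for $\lambda\le1$ the crude bound
\begin{equation}\label{crude}
\|\tilde\beta-\beta^*\|_u^2\lesssim\frac1{n\lambda}\sum_i(1+Y_i^2),\qquad\text{where }\E Y_i^2\lesssim1 .
\end{equation}

\begin{proposition}\label{prop}
Suppose Assumptions \ref{as:source}--\ref{as:mom} hold with $u\le s\le\nu+u$. Let $\lambda\le1$, $n\ge2$, $\mathcal N(\lambda)\le c_0n$ and $\PP\{w(Z)=0\}\le1/(2L)$, with $c_0$ as in Lemma \ref{lem:small}. Then
\[
\E\|\tilde\beta-\beta^*\|_u^2\lesssim\lambda^{2(s-u)}+\lambda^{-1-2u}\Big(\frac dn+\one_{\{s>1/2\}}\lambda^2\Delta^2\Big)+\frac{e^{-c_0n}}\lambda .
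\]
\end{proposition}

\begin{proof}
The event $\Omega_i$ of Lemma \ref{lem:small} is contained in $\Omega$ and is independent of $Y_i$. So $\E[\one_{\Omega^c}(1+Y_i^2)]\lesssim e^{-c_0n}$, and by \eqref{crude} the event $\Omega^c$ contributes the last term. From now on we work on $\Omega$, where
\begin{equation}\label{heinz}
\|\Lambda^ax\|\le K^a\|\tilde\Lambda_\lambda^ax\|\qquad\text{for all }x.
\end{equation}

Let $\theta^\circ=\sum_{\tau_j\ge\lambda}\theta_j(\beta^*)e_j$ and $\varrho_i=\ip{X_i}{\beta^*}-\ip{Z_i}{\theta^\circ}$. Assumption \ref{as:source} gives
\[
\|\Lambda^{-s}\theta^\circ\|\le R,\qquad\|T^{1/2}\theta^\circ-\beta^*\|_u\le R\lambda^{s-u},\qquad\E\varrho_i^2\le R^2\lambda^{2s+1}.
\]
It remains to bound $\Lambda^a$ applied to
\[
\tilde\theta-\theta^\circ=\underbrace{g_\lambda(\tilde\Lambda)\frac1n\sum_iw_i\varrho_iZ_i}_{I_1}+\underbrace{g_\lambda(\tilde\Lambda)\frac1n\sum_iw_i\epsilon_iZ_i}_{I_2}-\underbrace{\psi_\lambda(\tilde\Lambda)\theta^\circ}_{I_3}.
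\]

\emph{Bounding $I_1$ and $I_2$.} By \eqref{filter}, $\|\tilde\Lambda_\lambda^{a+1/2}g_\lambda(\tilde\Lambda)\|\le A\lambda^{a-1/2}$. With \eqref{heinz} and \eqref{self}, this gives
\[
\E[\one_\Omega\|\Lambda^aI_1\|^2]\lesssim\lambda^{2a-1}\E\varrho_1^2\lesssim\lambda^{2(s-u)}.
\]
Conditioning on the covariates, and using $\tilde\Lambda_\lambda^{-1}\preceq K\Lambda_\lambda^{-1}$ on $\Omega$ and $\E\tilde\Lambda\preceq\Lambda$, we get
\[
\E[\one_\Omega\|\Lambda^aI_2\|^2]\lesssim\lambda^{2a-1}\frac{\sigma^2}n\E\big[\one_\Omega\tr(\tilde\Lambda_\lambda^{-1}\tilde\Lambda)\big]\lesssim\lambda^{2a-1}\frac{\mathcal N(\lambda)}n .
\]

\emph{Bounding $I_3$.} Since $0\le s+a\le\nu$, \eqref{filter} and \eqref{heinz} give $\|\Lambda^aI_3\|\lesssim\lambda^{s+a}\|\tilde\Lambda_\lambda^{-s}\theta^\circ\|$. It therefore suffices to prove
\begin{equation}\label{key}
\E\big[\one_\Omega\|\tilde\Lambda_\lambda^{-s}\theta^\circ\|^2\big]\lesssim1+\one_{\{s>1/2\}}\lambda^{1-2s}\Delta^2 .
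\end{equation}

If $s\le0$, operator concavity and monotonicity give $\E\tilde\Lambda_\lambda^{-2s}\preceq\Lambda_\lambda^{-2s}$. Moreover $\|\Lambda_\lambda^{-s}\theta^\circ\|^2\le2R^2$, because $\theta^\circ$ involves only eigenvalues $\tau_j\ge\lambda$. If $0<s\le1/2$, then $\tilde\Lambda_\lambda^{-2s}\preceq K^{2s}\Lambda_\lambda^{-2s}$ on $\Omega$, and $\|\Lambda_\lambda^{-s}\theta^\circ\|\le R$. This proves \eqref{key} for $s\le1/2$.

Let $s>1/2$, and fix an integer $m>s$. For $x>0$ we have $x^{-s}=c_{m,s}\int_0^\infty y^{m-s-1}(x+y)^{-m}dy$. Telescoping the difference of $m$-th powers, with $\mu=\lambda+y$, gives
\[
(\tilde\Lambda_\lambda^{-s}-\Lambda_\lambda^{-s})\theta^\circ=c_{m,s}\int_0^\infty y^{m-s-1}\sum_{j=1}^m\tilde\Lambda_\mu^{-j}(\Lambda-\tilde\Lambda)v_{j,\mu}\,dy,\qquad v_{j,\mu}=\Lambda_\mu^{-(m+1-j)}\theta^\circ .
\]
The vectors $v_{j,\mu}$ are deterministic, and
\[
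\|\Lambda^{1/2}v_{j,\mu}\|\le\mu^{j-m}\|\Lambda^{-1/2}\theta^\circ\|\le\mu^{j-m}\tau_1^{s-1/2}R,\qquad\|\tilde\Lambda_\mu^{-j}\tilde\Lambda_\lambda^{1/2}\|\le\mu^{1/2-j}.
\]
By Minkowski's integral inequality and the definition of $\Delta$,
\[
\E\big[\one_\Omega\|(\tilde\Lambda_\lambda^{-s}-\Lambda_\lambda^{-s})\theta^\circ\|^2\big]^{1/2}\lesssim\Delta\int_0^\infty y^{m-s-1}(\lambda+y)^{1/2-m}dy\lesssim\Delta\lambda^{1/2-s}.
\]
The integral converges because $1/2<s<m$. Since $\|\Lambda_\lambda^{-s}\theta^\circ\|\le R$, \eqref{key} follows.
\end{proof}

\subsection{Proofs of Theorems \ref{thm:trim} and \ref{thm:plain}}
Assumption \ref{as:source} holds with $r$ in place of $s$ and $RD^{s-r}$ in place of $R$. We apply Proposition \ref{prop} with smoothness $r$. The choice of $\lambda$ gives $d/n\asymp\lambda^{2r+1}\to0$, so the bound of the proposition is $\lesssim\rho_n(r)$ provided that
\begin{equation}\label{need}
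r\le1/2\qquad\text{or}\qquad\Delta^2\lesssim\lambda^{2r-1}.
\end{equation}
Taking $w\equiv1$ proves both theorems when $r\le1/2$. Now let $r>1/2$. Write $W=\Lambda_\lambda^{-1/2}Z$ and $U=\ip Zv$, where $\|\Lambda^{1/2}v\|\le1$. Then $\Lambda_\lambda^{-1/2}\Lambda v=\E[UW]$.

\emph{The untrimmed estimator.} Take $w\equiv1$, $M=n/d$ and $\chi=\one\{\|W\|^2\le Md\}$. Split $\hat\Lambda v$ according to $\chi_i$. Use the event $\Omega$ for the terms with $\chi_i=1$, and \eqref{self} for the others. On $\Omega$ this gives
\[
\|\hat\Lambda_\lambda^{-1/2}(\hat\Lambda-\Lambda)v\|^2\le2K\Big\|\frac1n\sum_i\chi_iU_iW_i-\E[UW]\Big\|^2+\frac2n\sum_i(1-\chi_i)U_i^2 .
\]
Lemma \ref{lem:trunc} now yields
\begin{equation}\label{Dplain}
\Delta^2\lesssim(d/n)^{q/2-1}.
\end{equation}
The inequality $(2r+1)(q/2-1)\ge2r-1$ is equivalent to $r\le\bar s_q$. So \eqref{need} holds, and Theorem \ref{thm:plain} follows.

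\emph{The trimmed estimator.} Since $1/2<r\le s_q$, the number $q'=4(2r+1)/(2r+3)$ lies in $(2,q]$. Hence Assumption \ref{as:mom} holds with $q'$. Put $M=(n/d)^{2/q'}\asymp\lambda^{-r-3/2}$, so that $Md\asymp n\lambda^{r-1/2}\asymp\ell$.

As $r>1/2$, we have $\lambda\gtrsim n^{-b/(1+2b)}$. By Lemma \ref{lem:pilot},
\[
(2L^3)^{-1}\Lambda_\lambda\preceq B\preceq2\Lambda_\lambda
\]
outside an event whose probability is smaller than any power of $n$. That event is independent of the main sample, so by \eqref{crude} its contribution is negligible.

Condition on a $B$ that satisfies these inequalities. Then $w$ is a fixed function, and
\[
\one\{\|W\|^2\le\ell/(2L^3)\}\le w(Z)\le\one\{\|W\|^2\le2\ell\}.
\]
Apply Lemma \ref{lem:trunc} with $\chi=w(Z)$ and exponent $q'$. It gives $\PP\{w(Z)=0\}\lesssim d/n\to0$, so Proposition \ref{prop} applies. It also gives
\[
\Delta^2\lesssim\frac dnM^{2-q'/2}+M^{2-q'}=2(d/n)^{2-4/q'}\asymp\lambda^{2r-1}.
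\]
This is \eqref{need}, and Theorem \ref{thm:trim} follows.\qed

\subsection{Proof of Theorem \ref{thm:adapt}}
Let $\beta_1,\dots,\beta_N$ be the candidates, so $N\lesssim\log^4n$. For large $n$ one of them, say $\beta_1$, is tuned as in Theorem \ref{thm:trim} with $u=-1/2$.

Condition on the first two samples. Let $f_k\in\mathbb R^n$ list the values $\ip{X_i}{\beta_k-\beta^*}$ on the third sample, and let $\epsilon\in\mathbb R^n$ list its noise variables. Write $|\cdot|_n$ for the Euclidean norm divided by $\sqrt n$, and $\Pi$ for the projection onto the span of the $f_k$. The selected index $\hat k$ minimizes $|f_k-\epsilon|_n$, hence also $|f_k-\Pi\epsilon|_n$. Therefore
\[
|f_{\hat k}|_n\le|f_1|_n+2|\Pi\epsilon|_n,\qquad\E|\Pi\epsilon|_n^2\le\sigma^2N/n .
\]

By the small-ball condition and Hoeffding's inequality, with conditional probability at least $1-Ne^{-n/(2L^2)}$ we have
\[
\|C^{1/2}(\beta_k-\beta^*)\|^2\le2L^3|f_k|_n^2\qquad\text{for all }k.
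\]
On the complementary event we sum \eqref{crude} over the candidates. Altogether,
\[
\E\|C^{1/2}(\check\beta-\beta^*)\|^2\lesssim\E\|C^{1/2}(\beta_1-\beta^*)\|^2+\frac Nn+N^2\,2^{\log^2n}e^{-n/(2L^2)}.
\]
The last two terms are of smaller order than the claimed rate, which equals $n^{-1+1/(1+b+2br)}$.\qed

\subsection{Proofs of Corollary \ref{cor:comm} and Theorem \ref{thm:L2}}
In the commutative setting $b=t+c$ and $\|\beta\|_u^2\asymp\sum_jj^{t+2bu}\ip\beta{\phi_j}^2$. So the $L^2$ norm corresponds to $u=-t/(2b)$, and the source condition to $s=(2\alpha-1)t/(2b)$. Then $s-u=\alpha t/b$ and $1+b+2bs=1+c+2t\alpha$, and (a) is Theorem \ref{thm:plain} with $q=4$. Replacing $T$ by $T^{2\alpha}$ gives $b=c+2t\alpha$ and $s=0$. So (b) is Theorem \ref{thm:plain} with $q=2$, for $u=-t\alpha/b$ and for $u=-1/2$.

For Theorem \ref{thm:L2}, follow the proof of Proposition \ref{prop} with $u=0$ and $w\equiv1$; note that $d=o(n)$. Since $\|\beta\|\le\|T\|^{1/2}\|\beta\|_0$, we may keep every estimate except the one for $I_2$. We replace that one by
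\[
\E\|T^{1/2}I_2\|^2\le\frac{\sigma^2}n\E\tr\big(Tg_\lambda(\hat\Lambda)^2\hat\Lambda\big)\le\frac{\sigma^2A^2\tr T}{n\lambda}.
\]
The risk is thus $\lesssim\lambda^{2s}+(n\lambda)^{-1}+\one_{\{s>1/2\}}\lambda\Delta^2$. For $q=4$, \eqref{Dplain} gives $\lambda\Delta^2\lesssim\lambda d/n\le1/n$. The choice of $\lambda$ completes the proof.\qed

\subsection{Proof of Theorem \ref{thm:low}}\label{sec:pflow}
In the rest of Section \ref{sec:proofs}, $(\tau_j,e_j)$ are the eigenpairs of $\Lambda_0$, and we identify $L^2(S)$ with $\ell^2$ through $(e_j)$. The noise is $N(0,\sigma^2)$ and independent of $X$.

\emph{Step 1: a family of designs.} The vectors $f_j=\tau_j^{-1/2}C_0^{1/2}T^{1/2}e_j$ form an orthonormal basis. Let $G=(G_j)$ be a centred random sequence whose covariance $\Gamma$ satisfies $\frac12I\preceq\Gamma\preceq\frac32I$, and put $X=\sum_jG_jC_0^{1/2}f_j$. Then
\[
Z=\sum_j\sqrt{\tau_j}\,G_je_j,\qquad\Lambda=\Lambda_0^{1/2}\Gamma\Lambda_0^{1/2},\qquad\tfrac12C_0\preceq C\preceq\tfrac32C_0 .
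\]
So Assumption \ref{as:eig} holds. Assumption \ref{as:mom} needs to be checked only for the forms $\ip Gy$ with $y$ a unit vector of $\ell^2$.

The loss depends on $C$, but it dominates a fixed loss:
\begin{equation}\label{compare}
\|\beta\|_{u,C_0}\le2^a\|\beta\|_{u,C}.
\end{equation}
For $\beta\in\mathcal H$ this follows from $\Lambda_0^{2a}\preceq(2\Lambda)^{2a}$. For general $\beta$ with $\|\beta\|_{u,C}<\infty$, apply it to the partial sums of the expansion of $\beta$. These converge to $\beta$ in $\|C_0^{1/2}\cdot\|$, so Fatou's lemma gives \eqref{compare}.

Let $r=s\wedge s_q$ and $m=\lceil n^{1/(1+b+2br)}\rceil$, and let $\eta\in(0,1/2]$ be small. Hidden constants below do not depend on $\eta$. For each $\omega=(\omega_j)_{m<j\le2m}\in\{\pm1\}^m$ we construct a law $P_\omega\in\mathcal P_{q,s}$ with slope $T^{1/2}\theta_\omega$, where
\begin{equation}\label{hyp}
\theta_\omega=\vartheta_1e_1+\sum_{m<j\le2m}\omega_j\vartheta_je_j,\qquad\vartheta_j\asymp\eta\,m^{-1/2-br}\quad(m<j\le2m).
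\end{equation}
The coefficients $\vartheta_1,\vartheta_j$ will not depend on $\omega$. In addition, the laws of $X$ under any two hypotheses will have Kullback--Leibler divergence $\lesssim\eta^2m/n$.

\emph{Step 2: the case $s\le s_q$.} Let $G$ be standard Gaussian, $\vartheta_1=0$ and $\vartheta_j=\eta Rm^{-1/2}\tau_j^s$. All the requirements hold.

\emph{Step 3: the case $s>s_q$.} Now $r=s_q$, which means $(2r+1)(1-2/q)=r-1/2$. Put
\[
p=\frac mn,\qquad y_\omega=m^{-1/2}\sum_j\omega_je_j,\qquad E_\omega=e_1\otimes y_\omega+y_\omega\otimes e_1 .
\]
Then $\|E_\omega\|=1$, and $p\le1/2$ for large $n$. Let $\varsigma=1-p+p^{1-2/q}\in[1,2]$, and draw
\[
\sqrt\varsigma\,G\sim(1-p)\,N(0,I)+p\,N\big(0,\,p^{-2/q}(I+\eta E_\omega)\big).
\]
The covariance of $G$ is $\Gamma=I+\delta E_\omega$, where
\[
\delta=\eta p^{1-2/q}/\varsigma\le\tfrac12,\qquad\delta\asymp\eta\,m^{-b(r-1/2)} .
\]
The second relation uses $p\asymp m^{-b(2r+1)}$.

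Let $y$ be a unit vector and $\gamma$ a standard normal variable. The variance of $\ip Gy$ lies in $[1/2,3/2]$, and $\E|\ip Gy|^q\le(1+(3/2)^{q/2})\E|\gamma|^q$. With probability at least $1/2$ the first component is drawn, and then $\ip Gy$ is normal with variance at least $1/2$. These facts give Assumption \ref{as:mom} with $L=10$.

To bound the divergence between two designs, reveal the mixture component. The first components agree. After rescaling, the second components differ only on a subspace of dimension at most three, where both covariances are within $\eta$ of the identity. So the divergence is $\lesssim p\eta^2=\eta^2m/n$.

It remains to choose the slopes. With $z_j=\delta\sqrt{\tau_1\tau_j/m}$,
\[
\Lambda=\Lambda_0+\sum_{m<j\le2m}\omega_jz_j(e_1\otimes e_j+e_j\otimes e_1).
\]
The equation $x-\tau_1=\sum_jz_j^2/(x-\tau_j)$ has a unique root $x=\tau'>\tau_1$, and this root does not depend on $\omega$. Put
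\[
\vartheta_1=R\tau_1^s/2,\qquad\vartheta_j=\vartheta_1z_j/(\tau'-\tau_j).
\]
Comparing coordinates shows that $\Lambda\theta_\omega=\tau'\theta_\omega$. In particular $\tau'\le\|\Lambda\|\le2\tau_1$. For large $n$ we thus have $\tau'-\tau_j\asymp1$, so $\vartheta_j\asymp\delta m^{-(b+1)/2}$, which is \eqref{hyp}. Moreover $\|\theta_\omega\|\le2\vartheta_1$ for large $n$. Hence
\[
\|T^{1/2}\theta_\omega\|_s=(\tau')^{-s}\|\theta_\omega\|\le R,
\]
and $P_\omega\in\mathcal P_{q,s}$.

\emph{Step 4: testing.} By the chain rule and \eqref{hyp},
\[
\mathrm{KL}(P_\omega^{\otimes n},P_{\omega'}^{\otimes n})\lesssim\eta^2m+\frac n{\sigma^2}\sum_{m<j\le2m}\tau_j\vartheta_j^2\lesssim\eta^2m .
\]
The Varshamov--Gilbert bound \cite[Lemma 2.9]{Tsy} provides $N+1$ sign vectors, with $N\ge2^{m/8}$, whose Hamming distances are at least $m/8$. The corresponding slopes are separated in $\|\cdot\|_{u,C_0}^2$ by $\gtrsim\eta^2m^{-2b(r-u)}\asymp\eta^2\rho_n(r)$.

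We now use \cite[Theorem 2.5]{Tsy}. It states that if all these divergences are at most $\kappa\log N$ with $\kappa<1/8$, then any estimator errs by at least half the minimal distance, under some hypothesis, with probability at least
\[
\frac{\sqrt N}{1+\sqrt N}\Big(1-2\kappa-\sqrt{2\kappa/\log N}\Big).
\]
Here $\kappa\asymp\eta^2$ and $N\to\infty$. Taking $\eta$ small and applying \eqref{compare} proves the theorem.\qed

\subsection{Proof of Theorem \ref{thm:lowplain}}\label{sec:pflowplain}
The Gaussian hypotheses of Section \ref{sec:pflow} are admissible for every $s$, and they give the bound $\rho_n(s)$ with $C=C_0$. It remains to prove the bound $\rho_n(r)$ for $r=\bar s_q$ when $q<4$, and for $r=\nu+u$ under the additional hypothesis. Put $\lambda_*=\lambda_n(r)$, so that
\[
\rho_n(r)=\lambda_*^{2(r+a)}=\lambda_*^{2a-1-1/b}/n,\qquad\lambda_*^{-1/b}=o(n).
\]

For an integer $m\ge0$ let $V$ be the span of $e_1,e_{m+1},\dots,e_{2m}$, with projection $P_V$. Let $\tau_V$ be the least eigenvalue of $\Lambda_0$ on $V$. Take a standard Gaussian sequence $\gamma$ and an independent variable $\zeta\ge0$ with
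\[
\PP\{\zeta=0\}=\PP\{\zeta\ge1\}=\tfrac12,\qquad\E\zeta^2=1,\qquad\E\zeta^q\le2^q .
\]
In the construction of Section \ref{sec:pflow}, use
\[
G=\zeta P_V\gamma+\sqrt2\,\one\{\zeta=0\}(I-P_V)\gamma,\qquad\beta^*=R\tau_1^sT^{1/2}e_1 .
\]
Then $\Gamma=I$. For a unit vector $y$, the $L^q$ norm of $\ip Gy$ is at most $3^{1/4}(2+\sqrt2)$. With probability at least $1/2$, its conditional variance given $\zeta$ is at least $1/2$. So this law belongs to $\mathcal P_{q,s}$.

Each $Z_i$ lies in $V$ or in $V^\perp$. Hence $V$ is invariant under $\hat\Lambda$, and the restriction is
\[
\hat\Lambda_V=\Lambda_0^{1/2}\hat\Gamma\Lambda_0^{1/2},\qquad\hat\Gamma=\frac1n\sum_i\zeta_i^2P_V\gamma_i\otimes P_V\gamma_i .
\]
Projecting the error on $V$ and averaging over the noise gives
\begin{equation}\label{bv}
\E\|\hat\beta_\lambda-\beta^*\|_u^2\gtrsim\tau_V^{2a}\,\E\Big[\|\psi_\lambda(\hat\Lambda_V)e_1\|^2+\frac1n\tr\big(g_\lambda(\hat\Lambda_V)^2\hat\Lambda_V\big)\Big].
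\end{equation}

\emph{Step 1: $\lambda\le\lambda_*$.} Take $\zeta\in\{0,\sqrt2\}$ and $m=\lfloor c_2\lambda_*^{-1/b}\rfloor$. The singular values of an $N\times k$ standard Gaussian matrix lie within $\sqrt k+x$ of $\sqrt N$ with probability at least $1-2e^{-x^2/2}$ \cite{DS}. Since $m=o(n)$, we get $\frac12I\preceq\hat\Gamma\preceq2I$ on $V$ with probability tending to one.

On this event $\hat\Lambda_V$ has at least $m$ eigenvalues in $[\tau_{2m}/2,\,2\tau_{m+1}]$. If $c_2$ is small, \eqref{filter} gives $|\psi_\lambda|\le1/2$ on this interval, so $xg_\lambda(x)^2\ge1/(4x)$ there. The right side of \eqref{bv} is therefore $\gtrsim\tau_m^{2a-1}m/n\asymp\rho_n(r)$.

\emph{Step 2: $\lambda>\lambda_*$ and $r=\nu+u$.} Take $\zeta\in\{0,\sqrt2\}$ and $m=0$. Then $\hat\Lambda_V$ is a scalar with mean $\tau_1$, so it is at most $2\tau_1$ with probability at least $1/2$. On this event $|\psi_\lambda(\hat\Lambda_V)|\gtrsim(\lambda\wedge1)^\nu$. So \eqref{bv} is $\gtrsim\lambda_*^{2\nu}=\rho_n(r)$.

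\emph{Step 3: $\lambda>\lambda_*$ and $r=\bar s_q$.} Put $K_1=144^2$ and $m=\lceil c_3\lambda_*^{-1/b}\rceil$, with $c_3$ so large that $K_1\tau_{m+1}\le\lambda_*/(2A)$. Let $M=n/m$, which is at least $4$ for large $n$. Let $\zeta^2$ equal $M$ with probability $\frac14M^{-q/2}$ and $0$ with probability $\frac12$. Otherwise let it equal the constant in $[3/2,4]$ that makes $\E\zeta^2=1$. This $\zeta$ is admissible.

Let $F=\{\|\hat\Gamma\|\le K_1\}$, let $\Pi$ be the projection onto $e_1^\perp$, and put $\Xi=\|\Pi\hat\Gamma e_1\|^2$. On $F$, all eigenvalues of $\hat\Lambda_V$ except the largest are at most $\lambda/(2A)$, and so $\psi_\lambda\ge1/2$ at each of them. Let $\hat\tau\le K_1\tau_1$ be the largest eigenvalue. Let $Q$ project onto the orthogonal complement in $V$ of its eigenvector. Since $\Pi\hat\Lambda_Ve_1=\Pi(\hat\Lambda_V-\hat\tau I)Qe_1$, we obtain on $F$
\begin{equation}\label{leak}
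4\|\psi_\lambda(\hat\Lambda_V)e_1\|^2\ge\|Qe_1\|^2\ge\frac{\|\Pi\hat\Lambda_Ve_1\|^2}{\hat\tau^2}\gtrsim\tau_{2m}\,\Xi .
\end{equation}

Condition on $\boldsymbol\zeta=(\zeta_i)$. Then $\Xi$ has the law of $n^{-2}\sum_i\zeta_i^4\gamma_{i1}^2$ times an independent $\chi^2_m$ variable. Hence
\[
\E[\Xi\mid\boldsymbol\zeta]=\frac m{n^2}\sum_i\zeta_i^4,\qquad\E[\Xi^2\mid\boldsymbol\zeta]\le9\,\E[\Xi\mid\boldsymbol\zeta]^2 .
\]
The Chevet--Gordon inequality \cite{Go} states that $\E\|H\mathbf G\|\le\|H\|_{HS}+\|H\|\sqrt k$ for a fixed matrix $H$ and a standard Gaussian matrix $\mathbf G$ with $k$ columns. Apply it with $H=\operatorname{diag}(\zeta_i)/\sqrt n$ and $k=m+1$. On $\mathcal E=\{\sum_i\zeta_i^2\le3n\}$ it gives $\E[\|\hat\Gamma\|^{1/2}\mid\boldsymbol\zeta]\le\sqrt3+\sqrt2\le4$, and so $\PP(F^c\mid\boldsymbol\zeta)\le1/36$. By the Cauchy--Schwarz inequality, $\E[\one_F\Xi\mid\boldsymbol\zeta]\ge\frac12\E[\Xi\mid\boldsymbol\zeta]$ on $\mathcal E$.

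Since $\zeta_i^2\le n$, the event $\mathcal E$ contains $\{\sum_{k\ne i}\zeta_k^2\le2n\}$. The latter is independent of $\zeta_i$ and has probability at least $1/2$. Therefore
\[
\E[\one_F\Xi]\ge\frac m{4n}\E\zeta^4\ge\frac1{16}(m/n)^{q/2-1}.
\]
Finally $m/n\asymp\lambda_*^{2r+1}$, and $(2r+1)(q/2-1)=2r-1$ for $r=\bar s_q$. By \eqref{bv} and \eqref{leak}, the risk is $\gtrsim\lambda_*^{2a+1}\lambda_*^{2r-1}=\rho_n(r)$.\qed

\subsection{Proof of Theorem \ref{thm:lowL2}}
Let $T\phi=\mu\phi$ with $\|\phi\|=1$, and put $\Pi=I-\phi\otimes\phi$ and $\lambda=n^{-1/(2s+1)}$. Take $X$ Gaussian with covariance $\Pi C_0\Pi+(\lambda/\mu)\,\phi\otimes\phi$. Then $\Lambda=\Pi\Lambda_0\Pi+\lambda\,\phi\otimes\phi$.

The $j$-th eigenvalue of $\Lambda$ is at most $\max\{\tau_j,\lambda\}$, and also at most $\tau_{j-1}$ for $j\ge2$. The second bound gives Assumption \ref{as:eig} for all $j$ beyond a constant. For large $n$, the first bound gives it for the remaining $j$.

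The two slopes $\pm(R\wedge\sigma)\lambda^s\sqrt\mu\,\phi$ satisfy Assumption \ref{as:source}. Their $L^2$ distance is of order $\lambda^s$, and the divergence between the two laws of the sample is at most $2n\lambda^{2s+1}=2$. The two-point bound \cite[Theorem 2.2]{Tsy} gives a risk $\gtrsim\lambda^{2s}$.\qed

\appendix
\section{Supplementary Results}\label{app}

Assumptions \ref{as:eig} and \ref{as:mom} are in force, and $W=\Lambda_\lambda^{-1/2}Z$, so that $\E\|W\|^2=\mathcal N(\lambda)$. We use the symmetrization, contraction and bounded differences inequalities in their standard forms \cite{BLM}.

\begin{lemma}\label{lem:small}
There is $c_0>0$, depending only on $L$, with the following property. If $n\ge2$, $\mathcal N(\lambda)\le c_0n$ and $\PP\{w(Z)=0\}\le1/(2L)$, then for each $i$ the event
\[
\Omega_i=\Big\{\Lambda_\lambda\preceq16L^3\Big(\lambda I+\frac1n\sum_{k\ne i}w_kZ_k\otimes Z_k\Big)\Big\}
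\]
has probability at least $1-e^{-c_0n}$.
\end{lemma}

\begin{proof}
It suffices to compare the quadratic forms at vectors $v$ with $\ip v{\Lambda_\lambda v}=1$. If $\lambda\|v\|^2\ge1/2$ there is nothing to prove. Let $\mathcal V$ be the set of the remaining $v$; these satisfy $\ip v{\Lambda v}>1/2$.

The function $h(x)=\min\{2L^2x^2,1\}$ is $2\sqrt2L$-Lipschitz and vanishes at $0$. For $v\in\mathcal V$, the small-ball condition gives $\E h(w(Z)\ip Zv)\ge1/L-1/(2L)=1/(2L)$. Put $n'=n-1$ and
\[
\Phi=\sup_{v\in\mathcal V}\Big(\E h(w(Z)\ip Zv)-\frac1{n'}\sum_{k\ne i}h(w_k\ip{Z_k}v)\Big).
\]
We have $\ip{Z_k}v=\ip{W_k}{\Lambda_\lambda^{1/2}v}$ with $\|\Lambda_\lambda^{1/2}v\|=1$. So symmetrization and contraction give, with independent random signs $\varepsilon_k$,
\[
\E\Phi\le4\sqrt2L\,\E\Big\|\frac1{n'}\sum_{k\ne i}\varepsilon_kw_kW_k\Big\|\le4\sqrt2L\sqrt{\mathcal N(\lambda)/n'}\le\frac1{8L}
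\]
if $c_0$ is small. By the bounded differences inequality, $\Phi\le1/(4L)$ with probability at least $1-e^{-n'/(32L^2)}$. On that event, since $x^2\ge h(x)/(2L^2)$, every $v\in\mathcal V$ satisfies
\[
\frac1n\sum_{k\ne i}w_k\ip{Z_k}v^2\ge\frac{n'}n\cdot\frac1{2L^2}\cdot\frac1{4L}\ge\frac1{16L^3}.\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:trunc}
Let $\lambda\le1$ and $M\ge1$, and let $c_1\ge1$ be a constant. Let $\chi$ be a $\{0,1\}$-valued function of $Z$ with
\[
\one\{\|W\|^2\le Md/c_1\}\le\chi\le\one\{\|W\|^2\le c_1Md\}.
\]
If $U=\ip Zv$ with $\|\Lambda^{1/2}v\|\le1$, then $\PP\{\chi=0\}\lesssim M^{-q/2}$, $\E[(1-\chi)U^2]\lesssim M^{1-q/2}$, and
\[
\E\Big\|\frac1n\sum_i\chi_iU_iW_i-\E[UW]\Big\|^2\lesssim\frac dnM^{2-q/2}+M^{2-q}.
\]
\end{lemma}

\begin{proof}
By the triangle inequality in $L^{q/2}(\PP)$ and Assumption \ref{as:mom},
\[
(\E\|W\|^q)^{2/q}\le\sum_j\big(\E|\ip W{e_j}|^q\big)^{2/q}\le L^2\mathcal N(\lambda)\lesssim d .
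\]
Markov's inequality gives the first claim. For a unit vector $x$, both $U$ and $\ip Wx$ have $L^q$ norm at most $L$. By H\"older's inequality, $\E[(1-\chi)U^2]$ and $|\E[(1-\chi)U\ip Wx]|$ are therefore at most $L^2\,\PP\{\chi=0\}^{1-2/q}\lesssim M^{1-q/2}$. This proves the second claim. It also bounds the squared bias $\|\E[(1-\chi)UW]\|^2$ by a multiple of $M^{2-q}$.

The variance is at most $n^{-1}\E[\chi U^2\|W\|^2]$. Using H\"older's inequality once more,
\[
\E[\chi U^2\|W\|^2]\le(c_1Md)^{2-q/2}\,\E[U^2\|W\|^{q-2}]\lesssim(Md)^{2-q/2}d^{q/2-1}=dM^{2-q/2}.\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:pilot}
Let $\lambda\gtrsim n^{-b/(1+2b)}$. For large $n$, the operator $B$ of \eqref{pilot} satisfies
\[
(2L^3)^{-1}\Lambda_\lambda\preceq B\preceq2\Lambda_\lambda
\]
with probability at least $1-\exp(-n\lambda^2/(32\log^2n))$.
\end{lemma}

\begin{proof}
For large $n$, Markov's inequality gives $\PP\{\|Z\|^2>\log n\}\le\tr\Lambda/\log n\le1/(2L)$. With the small-ball condition, this yields
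\[
(2L^3)^{-1}\Lambda+\lambda I\preceq\E B\preceq\Lambda_\lambda .
\]
Each summand in \eqref{pilot} has Hilbert--Schmidt norm at most $\log n$. Hence $\E\|B-\E B\|_{HS}\le\log n/\sqrt n\le\lambda/4$ for large $n$. Changing one curve changes $\|B-\E B\|_{HS}$ by at most $2\log n/n$. By the bounded differences inequality, $\|B-\E B\|\le\lambda/2$ with the stated probability, and the claim follows.
\end{proof}

\end{document}
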